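\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\begin{document}

\title{Global oscillator death in FitzHugh-Nagumo excitable systems with delayed coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattices of excitable FitzHugh-Nagumo units with delayed sigmoidal coupling are studied for slow recovery. Oscillator death, found numerically in this model by Buri\'c and Todorovi\'c, is proved: in an explicit domain of couplings and time-lags every solution tends to rest, although the same units oscillate without the delay. The result covers two units and, under a condition on the parameters, any number of units coupled all-to-all. For time-lags below an explicit bound, the boundary of the domain is determined to leading order. It consists of a Hopf curve and a canard curve, and beyond either of them the rest state does not attract all solutions. On any connected graph and for any time-lag, the same two curves give a domain in which a simultaneously refractory state always relaxes to rest.
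\end{abstract}

\section{Introduction}

An excitable element, such as a neuron, rests until it is pushed over a threshold, and then answers with a spike. Mutual excitation can turn a group of such elements into an oscillator, and a transmission delay can silence the group again. Buri\'c and Todorovi\'c \cite{BT} found this kind of oscillator death in FitzHugh-Nagumo units. They computed the Hopf curves of a pair of units and stressed that these curves do not locate the death, because a stable rest state can coexist with periodic spiking. The disappearance of the spiking was seen numerically. As far as we know, later work on the model (reviewed in the last section) has neither proved that the delay can bring every solution to rest, nor given a formula for the boundary of the domain where it does. We do both, for slow recovery.

The model is
\begin{equation}
\dot x_i=-g(x_i)-y_i+c\sum_jW_{ij}f(x_j^\tau),\qquad \dot y_i=bx_i-\gamma y_i, \tag{1}
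\end{equation}
where $g(x)=x(x-a)(x-1)$, $f(x)=\tan^{-1}x$ and $x^\tau(t)=x(t-\tau)$. The units sit on a connected undirected graph with $N\ge2$ vertices and degrees $n_i$. We take $W_{ij}=1/n_i$ for neighbours and $W_{ij}=0$ otherwise. This includes the pair and the bidirectional rings of \cite{BT}. Put
$$
b=\e,\quad \gamma=\rho\e,\quad c=a+\kappa\e,\quad q=1+a,\quad m=1+a\tau,
$$
with $0<a\le1$ and $0<\rho<4/q^2$. All parameters except $\e$ are fixed, and all statements are for sufficiently small $\e>0$. Two critical couplings govern the dynamics:
\begin{equation}
\kappa_H=\rho m+\frac{a\tau^2}{2m},\qquad
\kappa_C=m\Big(\frac\rho2+\frac{3+a}{4q^2}\Big),\qquad \kappa_*=\min(\kappa_H,\kappa_C). \tag{2}
\end{equation}
For the complete graph put $H=g+af/(N-1)$, and consider the condition
\begin{equation}
s\le s',\ \ s'>0,\ \ H(s)\ge H(s')\quad\Longrightarrow\quad s>\rho\,[af(s')-g(s)]. \tag{C}
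\end{equation}
We shall check it for $N=2$, $a=1/4$, $\rho\le1$, which includes the values $a=0.25$, $b=\gamma$ used in \cite{BT}. It also holds for any $N$ if $(N-1)(1-a)^2<\pi a$ and $\rho$ is small enough.

\medskip\noindent{\bf Theorem 1.} {\it Let the graph be complete, let (C) hold, and let $a\tau<1$ and $\kappa<\kappa_*$. Then the origin is globally asymptotically stable for (1).}

\medskip
If $\tau=0$ and $\kappa>\rho$, the origin is a source in the plane of synchronous solutions and is the only stationary point there. Solutions are bounded, so the Poincar\'e-Bendixson theorem gives a periodic orbit. Hence
$$
\rho<\kappa<\kappa_*(\tau),\qquad a\tau<1
$$
is a domain of death caused by the delay. It is never empty, since $\kappa_*>\rho$ when $a\tau$ is close to 1.

The next two statements hold on every graph. Since $f$ is bounded and $g$ is cubic, $\max_i\max(|x_i|,\rho|y_i|/2)$ decreases, at a rate bounded away from zero, while it exceeds a constant independent of $\e$. Thus every large box $|x_i|\le x_0$, $|y_i|\le2x_0/\rho$ is positively invariant and absorbs all solutions. We fix any such box and work in it. Put
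$$
F=af-g,\qquad Y_i(x)=-g(x_i)+a\sum_jW_{ij}f(x_j).
$$
A solution is called {\it $r$-refractory} at time $t$ if, for some vector $p$ and all $i$,
$$
x_i\le p_i\le-r\ \ \hbox{on }[t-\tau,t],\qquad y_i(t)\ge Y_i(p)+r .
$$
For example, it suffices that all $x_i\le-r$ during one time-lag and all $y_i(t)\ge F(-r)+r$. Neither smallness nor synchrony is required.

\medskip\noindent{\bf Theorem 2.} {\it Let $\tau\ge0$, $\kappa<\kappa_*$ and $r>0$. The origin is asymptotically stable, and it attracts every solution in the box that is $r$-refractory at some time.}

\medskip\noindent{\bf Theorem 3.} {\it If $\kappa>\kappa_H$, the origin is unstable. If $\kappa>\kappa_C$ and $a\tau<1$, there is $r_*>0$, independent of $\e$, such that every synchronous solution in the box with $y(0)\ge2r_*$ has $\limsup_{t\to\infty} y\ge r_*/2$.}

\medskip
So the threshold $\kappa_*$ in Theorem 1 is sharp.

Section 2 treats the neighbourhood of the origin. Section 3 proves Theorem 2 by a maximum principle for the velocities. Section 4 proves Theorems 1 and 3. Section 5 contains the discussion and the comparison with related work. Two technical lemmas are proved in the Appendix.

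\section{Local stability and dynamics near the rest state}

The matrix $W$ is self-adjoint for $\langle p,p'\rangle=\sum\ell_ip_ip_i'$, where $\ell_i=n_i/\sum_j n_j$. Its eigenvalues lie in $[-1,1]$, and the eigenvalue 1 is simple. We write $|p|$ for the corresponding norm, $\bar p=\sum\ell_ip_i$, $\tilde p_i=p_i-\bar p$ and $\|p\|_t=\max_{[t-\tau,t]}|p|$. Inequalities between vectors are componentwise.

The letters $C$ and $\delta$ denote large and small positive constants, independent of $\e$ and of the solution, which may change from line to line. After a time $2\tau$ in the box, $\dot x$ and $\ddot x$ are bounded by $C$. We put
$$
h=\sqrt{\e/m},\qquad \Lambda=\ln(1/h),\qquad M=\e/(2q),
$$
and $\Ot(h^n)$ means $O(h^n\Lambda^j)$ for some fixed $j$. Since $F(s)/s\le qs-s^2$,
\begin{equation}
s\,(s-\rho F(s))\ge(1-\rho q^2/4)\,s^2. \tag{3}
\end{equation}

{\it Linear stability}:

Each eigenvalue $\mu$ of $W$ contributes the characteristic equation
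$$
(\lambda+a-c\mu e^{-\lambda\tau})(\lambda+\gamma)+b=0 .
$$
For $\e=0$, the only root with ${\rm Re}\,\lambda\ge0$ is $\lambda=0$, because $|\lambda+a|>a$ at all other points of this half-plane. The root is simple if $\mu<1$ and double if $\mu=1$. For small $\e$ only the roots near zero matter. They are
$$
\lambda=-\e\Big(\rho+\frac1{a(1-\mu)}\Big)+O(\e^2),\qquad
\lambda=\pm ih+\frac{h^2}2(\kappa-\kappa_H)+O(h^3),
$$
respectively. The origin is therefore asymptotically stable for $\kappa<\kappa_H$ and unstable for $\kappa>\kappa_H$. We also need estimates that are uniform in $\e$.

\medskip\noindent{\bf Lemma 1.} {\it There are $\nu,r_0>0$ with the following properties.

(a) If $\dot p=-ap+aWp^\tau+\varphi$ on $[t_0,t]$, then
$$
|\dot p(t)|+|\tilde p(t)|\le Ce^{-\nu(t-t_0)}\|p\|_{t_0}+C\sup_{t_0\le s\le t}e^{-\nu(t-s)}|\varphi(s)| .
$$

(b) If a solution of (1) has $|x|\le r_0$ on $[t_0-\tau,t]$, then
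$$
|\tilde x(t)|+|\tilde y(t)|\le Ce^{-\gamma(t-t_0)/2}\big(\|\tilde x\|_{t_0}+|\tilde y(t_0)|\big).
$$}

{\it An equation for the velocities}:

Put $\xi_i=f(x_i)$, $\sigma(x)=1+x^2$, $R=g'\sigma$ and
$$
u_i=M-\dot\xi_i-\gamma\xi_i .
$$
Applying $d/dt+\gamma$ to the first equation of (1) eliminates $y_i$. Since $\dot x_i=\sigma(x_i)\dot\xi_i$, the result is
\begin{equation}
\sigma_i\dot u_i=-R_iu_i+c(Wu^\tau)_i+S_i+\sigma_i\sigma_i'\dot\xi_i^2 . \tag{4}
\end{equation}
Here a subscript $i$ on a function means evaluation at $x_i$, and
\begin{align*}
S(x)&=(R-c)M+bx+\gamma(g-Rf)\\
&=M\big[x^2(3+a-2qx+3x^2)-\kappa\e+2q\rho(g-Rf)\big].
\end{align*}
The value of $M$ is chosen to cancel the term linear in $x$.

Let $x_-\in(0,1/3]$ be the smaller zero of $g'$. We have $R'=g''\sigma+2xg'<0$ for $x\le x_-$. This is clear for $x\le0$, while on $(0,x_-]$ one has $g''\le-\sqrt3$ and $2xg'\le2/3$. Fix $\hat x>x_-$ with $R'<0$ on $(-\infty,\hat x]$. On this half-line $g-Rf=-\int_0^xR'f\ge0$, and therefore
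\begin{equation}
S(x)\ge M(2x^2-\kappa\e)\qquad(x\le\hat x). \tag{5}
\end{equation}

{\it Reduction to a plane}:

Introduce $X_i=h\xi_i/M$ and $U_i=u_i/M$, so that the rest state is $X_i=0$, $U_i=1$. Let $X,U$ be their weighted means, and let $Z_i=X_i-X$ and $\tilde U_i=U_i-U$. Primes on these variables denote derivatives with respect to $ht$. Put
$$
V=U+h\kappa_CX,\quad A=\frac{(3+a)m}{4q^2},\quad B=\frac{a\tau^2}{2m},\quad
\alpha=\kappa_C-\kappa,\quad\beta=\kappa_H-\kappa .
$$

\noindent{\bf Lemma 2.} {\it Suppose that $|X_i|+|U_i-1|\le\Gamma\le\Lambda^2$ on $[t-\Lambda^3,t]$ for all $i$. Then at time $t$ we have $\tilde U=\Ot(h\Gamma)$ and
\begin{equation}
\begin{aligned}
X'&=1-V+h(\kappa_C-\rho m)X,\\
V'&=XV+h\big[\alpha(1-V)+BV(1-V)+(B-A)X^2V\\
&\hskip 3cm+\kappa_C|Z|^2+\zeta V\big]+\Ot(h^2\Gamma),
\end{aligned}\tag{6}
\end{equation}
where $|\zeta|\le C|Z|^2$.}

\medskip
{\it A Lyapunov function}:

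The limit system $X'=1-V$, $V'=XV$ conserves $E=X^2/2+V-1-\ln V$ on $V>0$. A correction of order $h$ turns $E$ into a Lyapunov function.

\medskip\noindent{\bf Lemma 3.} {\it Let $\kappa<\kappa_*$ and fix $C_0$. If $|X_i|+|U_i|\le C_0$ on $[t_1-\Lambda^3,t_1]$ for all $i$, and $V(t_1)\ge0$, then the solution tends to zero.}

\medskip\noindent{\it Proof.} Let $\partial=(1-V)\partial_X+XV\partial_V$, and put
$$
k(V)=V-1-2\ln V,\qquad D(V)=(1-V)(1/V-V+2\ln V).
$$
The second factor of $D$ is decreasing and vanishes at $V=1$, so $D\ge0$. Direct differentiation gives
\begin{align*}
\partial(X^3/3)&=X^2(1-V),\\
\partial\big(X(1-V)-X^3/3\big)&=(1-V)^2-X^2,\\
\partial\big(Xk(V)+X^3/3\big)&=(1-V)^2/V-D(V)-X^2 .
\end{align*}
Define $E_h=E+hK$, where
$$
K=\alpha\Big(Xk+\frac{X^3}3\Big)+\Big(B-\frac\beta2\Big)\Big(X(1-V)-\frac{X^3}3\Big)+(B-A)\frac{X^3}3 .
$$
Apart from the terms containing $Z$, the coefficient of $h$ in $E_h'$ is
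\begin{align*}
&(\kappa_C-\rho m)X^2-\alpha\frac{(1-V)^2}V-B(1-V)^2-(B-A)X^2(1-V)+\partial K\\
&\qquad=-\frac\beta2\big[X^2+(1-V)^2\big]-\alpha D(V).
\end{align*}
Both $\alpha$ and $\beta$ are positive, and $D\sim1/V$ as $V\to0$. Hence this expression is at most $-\delta G$, where
$$
G=X^2+(1-V)^2(1+1/V)\ge E.
$$

Consider the times $t\ge t_1$ up to which $|X_i|+|U_i-1|\le\Lambda^2$. The first equation of (1) gives $y(t_1)=O(h)$, so $|Z|\le C$ by Lemma 1(b). The terms with $Z$ contribute at most $Ch|Z|^2(1+|1-V|)$ to $E_h'$. Next,
$$
|\partial_XK|\le C(|k|+|1-V|+X^2),\qquad|\partial_VK|\le C|X|(1+1/V),
$$
and $|\ln V|\le|1-V|/\sqrt V$. These bounds show that all the remaining terms are $\Ot(h^2)(G+\Gamma^2)$; for $V<1/2$ one uses $1/V\le4G$. Also $E_h=(1+\Ot(h))E$. Therefore, while $V>0$,
\begin{equation}
E_h'\le-\delta hE_h+Ch|Z|^2+\Ot(h^2)\Gamma^2 . \tag{7}
\end{equation}

If $V(t_1)<h^2$, then (6) gives $V'\ge h\alpha/2$ until $V=h^2$, and $X$ changes by $O(h)$ meanwhile. We may thus start with $E_h\le2\Lambda+C$. By (7) with $\Gamma=\Lambda^2$, a bound of this form persists. It keeps $V$ positive and gives $|X_i|+|U_i|\le C\Lambda$. So the assumed bound $\Lambda^2$ is never reached.

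By Lemma 1(b), $Z=0$ on the $\omega$-limit set. This set is compact and consists of entire solutions. Let $\Gamma$ now be the maximum of $|X|+|U-1|$ on it, so that $\Gamma^2\le\Ot(1)\max E_h$. At a point where $E_h$ is maximal, $E_h'=0$, and (7) forces $\max E_h=0$. Thus $x=0$ on the limit set, and $y=0$ by (1). $\square$

\section{Global dynamics on an arbitrary graph}

In this section $\kappa<\kappa_*$.

\medskip
{\it A maximum principle}:

Equation (4) is cooperative, and by (5) its source is positive except near $x=0$. So the inequality $u\ge0$ can be lost only near the origin, where Lemma 3 takes over.

\medskip\noindent{\bf Lemma 4.} {\it Fix $\eta>0$. Suppose that $u_i\ge\eta\e$ and $x_i\le x_-$ on $[t_0-\tau,t_0]$ for all $i$. Then either the solution tends to zero, or $u\ge0$ and $x\le\hat x$ for all $t\ge t_0$.}

\medskip\noindent{\it Proof.} As long as $u\ge0$, the voltages can rise only slowly:
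\begin{equation}
\dot x_i\le C\e . \tag{8}
\end{equation}
While $x_i\in[x_-,\hat x]$ we have $R_i\le0$, and (4), (5) give $\dot u_i\ge\delta\e$. After a bounded time in this interval, $u_i>M$ and $x_i$ decreases. By (8), crossing the interval would take a time of order $1/\e$. Hence $x\le\hat x$ as long as $u\ge0$.

Under these two inequalities, (4) and (5) give
\begin{equation}
\dot u_i\ge-Cu_i+\delta(Wu^\tau)_i+\delta\e x_i^2-C\e^2 . \tag{9}
\end{equation}
By (8), $x_j^2\ge x_j(s)^2/2-C\e^2$ on one of the intervals $[s-1,s]$, $[s,s+1]$. Integrating (9) thus gives $u_j\ge\delta(u_j(s)+\e x_j(s)^2)-C\e^2$ for any bounded time after $s+1$. A bound of this form passes to each neighbour in time $\tau+1$. With $t_*=N(\tau+1)+1$, connectedness yields
\begin{equation}
\min_iu_i(t)\ge\delta\big(|u(s)|+\e|x(s)|^2\big)-C\e^2\qquad(t_*\le t-s\le t_*+\tau). \tag{10}
\end{equation}
We also use $J=\sum\ell_i\sigma_iu_i+c\int_{t-\tau}^t\bar u$. By (4),
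$$
\dot J=\sum\ell_i\big[(c-R_i)u_i+S_i+\sigma_i\sigma_i'\dot\xi_i(M-\gamma\xi_i)\big],
$$
so that
\begin{equation}
\dot J\ge-C(|x|+\e)J-C\e^2,\qquad|\dot x|\le C(J+\e). \tag{11}
\end{equation}

Suppose that some $u_i$ first vanishes at time $t_1$. By (9), $t_1-t_0\ge\delta\Lambda$. At $s=t_1-t_*$, inequality (10) gives $J(s)\le C\e^2$ and $|X_j(s)|\le C_1$ for all $j$.

Fix a large $T$ and integrate (11) backwards from $s$ for a time $T/h$. As long as $J\le\e$ we have $x=O(h)$, and hence $J=O(\e h)$, with constants depending on $T$. So these bounds hold throughout. In particular the backward interval does not reach $t_0$, where $J\ge\eta\e$.

On this interval $X_j=O(1)$ and $0\le U_j=O(h)$. On $[s-(T-1)/h,s]$, Lemma 2 gives
$$
X'=1+O(h),\qquad V'\ge XV+h\alpha-\Ot(h^2).
$$
At the left end $V\ge h\kappa_CX$, because $U\ge0$. With $X_0=X(s)-T+1$, integration gives
$$
e^{-X(s)^2/2}V(s)\ge h\Big[\kappa_CX_0e^{-X_0^2/2}+\alpha\int_{X_0}^{X(s)}e^{-v^2/2}dv-o(1)\Big].
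$$
The right side is positive if $T$ is large enough in terms of $C_1$ and $\alpha$. Lemma 3 applies at time $s$. $\square$

\medskip
{\it Solutions of small amplitude}:

\medskip\noindent{\bf Lemma 5.} {\it There is $r_1>0$, independent of $\e$, such that every solution whose $\omega$-limit set lies in $|x|\le r_1$ tends to zero.}

\medskip\noindent{\it Proof.} Take $r_1\le r_0$ small. By Lemma 1(b) the limit set consists of synchronous entire solutions. The origin is asymptotically stable, so it suffices to show that one of these tends to zero. Suppose it does not.

Integrating both equations of (1) shows that $\int_0^t[x-\rho(cf-g)(x)]$ is bounded. If $x$ eventually had one sign, (3) would make it integrable, and the solution would tend to zero. So $x$ changes sign at arbitrarily late times.

Let $p=\dot x$ and choose $t_0$ with $p(t_0)=0$. On an entire solution $|y|\le r_1/\rho$, so
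$$
\dot p=-ap+ap^\tau+\varphi,\qquad|\varphi|\le Cr_1(|p|+|p^\tau|+\e).
$$
Put $n=\sup_{s\le t_0}e^{-\nu(t_0-s)}|p(s)|$. Lemma 1(a) gives $|\dot p(s)|\le Cr_1e^{\nu(t_0-s)}(n+\e)$ for $s\le t_0$. Integrating from $t_0$ we get $n\le Cr_1(n+\e)$, and hence $n\le Cr_1\e$. For small $r_1$, then, $u\ge M/2$ on $[t_0-\tau,t_0]$. By Lemma 4, $u\ge0$ from then on.

Choose a late time $t_1$ with $x(t_1)=0$ and $\dot x(t_1)\ge0$. There $X=0$ and $V=U\in[0,1]$. By (9), $J(t_1)\le C\e$. By (11), $X$ and $U$ are bounded by a constant on $[t_1-\Lambda^3,t_1]$. Lemma 3 gives a contradiction. $\square$

\medskip
{\it Solutions of large amplitude}:

We shall use the energy
$$
\Phi=\sum\ell_i\Big(\int_0^{x_i}gf'+y_i\xi_i\Big)-\frac c2\langle\xi,W\xi\rangle,
$$
which satisfies
\begin{equation}
\dot\Phi=-\big\langle\dot\xi,\ \dot x+cW(\xi-\xi^\tau)\big\rangle+\e\langle\xi,x-\rho y\rangle . \tag{12}
\end{equation}

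\noindent{\bf Lemma 6.} {\it For entire solutions with $u\ge0$ and $x\le\hat x$ at all times, $\sup|x|\to0$ uniformly as $\e\to0$.}

\medskip\noindent{\it Proof.} We first show that $\sup|\dot x|\to0$. Otherwise, suitably shifted solutions converge along a sequence $\e\to0$ to a nonconstant entire solution of (1) with $\e=0$. By (8) the limit is nonincreasing. It runs from a point $x^+$ down to a point $x^\circ\ne x^+$, and $Y(x^+)=Y(x^\circ)$. For $d=f(x^+)-f(x^\circ)\ge0$ this equality reads
$$
a(Wd)_i=\int_{x_i^\circ}^{x_i^+}Rf' .
$$
Connectedness gives $d_i>0$ for all $i$. Since $R$ is strictly decreasing, $a(Wd)_i>R(x_i^+)d_i$. Averaging shows that $R(x_j^+)<a=R(0)$ for some $j$, so $x_j^+>0$. Choose $\theta>0$ with
$$
x_j^+>2\theta,\qquad a(Wd)_i\ge\big(R(x_i^+-\theta)+\theta\big)d_i\quad\hbox{for all }i.
$$

The approximating solutions pass close to $x^+$. By (8) they satisfy $x_i\ge x_i^+-\theta$ on a preceding interval $I$ whose length is of order $1/\e$. After a bounded initial part of $I$, (10) bounds all $u_i$ below by a positive multiple of $\e$. For a small constant $\delta_0$ and a time $t'$ just after this initial part, compare $u$ with $\vartheta d$, where
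$$
\vartheta(t)=\delta_0\min\{\e e^{\delta_0(t-t')},1\}.
$$
At a first contact $u_i=\vartheta d_i$, equation (4) would give
$$
\sigma_i\dot u_i\ge(\theta-C\delta_0)\vartheta d_i-C\e^2>\sigma_i\delta_0\vartheta d_i,
$$
which is impossible. So $u\ge\delta_0d$ on all of $I$ except a part of length $O(\Lambda)$. Then $\dot\xi_i\le-\delta$ for a time of order $1/\e$, which contradicts boundedness.

It follows that $y=Y(x)+o(1)$. As $\langle\xi,W\xi\rangle\le|\xi|^2$, inequality (3) gives $\langle\xi,x-\rho y\rangle\ge\delta|x|^2-o(1)$. By (8), $\int|\dot x|$ is bounded on intervals of length $O(1/\e)$. On such intervals, therefore, (12) yields
\begin{equation}
\Phi(t'')-\Phi(t')\ge\delta\e\int_{t'}^{t''}|x|^2-o(1). \tag{13}
\end{equation}
Since $\Phi$ is bounded, for each $r'>0$ there is $T$ such that every interval of length $T/\e$ contains a time with $|x|\le r'$. At such a time $|\Phi|\le Cr'$.

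If $|x_i(t)|\ge r$, then by (8) $|x_i|\ge r/2$ on an adjacent interval of length $\delta r/\e$. Enclose this interval between two of the times just found, at distance $O(1/\e)$. Then (13) gives $\delta r^3\le Cr'+o(1)$, which is false for small $r'$. $\square$

\medskip\noindent{\it Proof of Theorem 2.} Let the solution be $r$-refractory. While $y_i\ge Y_i(p)+r/2$ for all $i$, we have $\dot x_i<0$ at any first contact $x_i=p_i$. So $x\le p$ for a time $\delta/\e$. During this time $g'(x_i)\ge c+\delta$ and $R_i\ge c+\delta$. The velocities obey
\begin{equation}
\ddot x_i=-g'(x_i)\dot x_i+c\sum_jW_{ij}f'(x_j^\tau)\dot x_j^\tau+O(\e), \tag{14}
\end{equation}
with $0<f'\le1$. Comparison with $\pm C(\e+e^{-\delta t})$, with $t$ counted from the refractory moment, gives $|\dot x|\le C\e$ after a time $\Lambda^2$. From then on $S_i+\sigma_i\sigma_i'\dot\xi_i^2\ge\delta\e$. Compare the solution of (4) with $2\eta\e-Ce^{-\delta t}$, for a small fixed $\eta$. After a further time $\Lambda^2$, we obtain $u_i\ge\eta\e$ on an interval of length $\tau$.

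By Lemma 4, either the solution tends to zero or its limit set satisfies the hypotheses of Lemma 6. In the second case Lemma 5 gives convergence. $\square$

\section{Two units and all-to-all coupling}

From now on $a\tau<1$, so that $c\tau<1$. Put
$$
\Psi=\Phi+\frac c2\int_{t-\tau}^t(s-t+\tau)|\dot\xi(s)|^2ds .
$$
Since $\xi-\xi^\tau=\int_{t-\tau}^t\dot\xi$ and $\sigma\ge1$, equation (12) gives
\begin{equation}
\dot\Psi\le-(1-c\tau)|\dot\xi|^2+C\e|x| . \tag{15}
\end{equation}
Call $t$ {\it quiet} if $|\dot x|\le\e^{1/6}$ on $[t-\tau,t]$. On an interval of length $T/\e$ we have $\int|\dot x|^2\le C(1+T)$. As $\ddot x$ is bounded, the times that are not quiet have measure at most $C(1+T)\e^{-1/2}$ there. At quiet times $y=Y(x)+o(1)$.

Suppose that at a quiet time $x$ is sufficiently close to a fixed vector $x^*$ with all $x_i^*<0$. Then the solution is $r$-refractory, with $r$ depending only on $x^*$. Indeed, define $p$ by $f(p_i)=f(x_i^*)+\theta$, with $\theta>0$ small. Since $R>a$ on the negative axis, $Y_i(p)<Y_i(x^*)$.

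\medskip
{\it The least recovery variable}:

On the complete graph,
$$
Y_i(x)=-H(x_i)+\frac a{N-1}\sum_jf(x_j).
$$
We claim that, for $x$ in the box,
\begin{equation}
\max_jx_j\ge0,\quad Y_i(x)=\min_jY_j(x)\quad\Longrightarrow\quad x_i-\rho Y_i(x)\ge\delta|x| . \tag{16}
\end{equation}
Put $s=x_i$ and $s'=\max_jx_j$, so that $H(s)\ge H(s')$. The function $H$ is increasing on $(-\infty,x_-]$. So if $s'=0$, or if $x$ is small, then $s=s'$. In that case
$$
x_i-\rho Y_i=s-\rho F(s)+\frac{\rho a}{N-1}\sum_j\big(f(s)-f(x_j)\big)\ge\delta|x|
$$
by (3). In all other cases $s'>0$, and (C) together with $Y_i\le af(s')-g(s)$ gives $x_i-\rho Y_i>0$. Compactness completes the proof of (16).

Thus $\Theta=\min_iy_i$ increases until the units become refractory together.

\medskip\noindent{\it Proof of Theorem 1.} Decrease $r_1$ so that $Y(x)\ne0$ for $0<|x|\le r_1$. This is possible because, near the origin, $Y(x)=0$ forces all $x_i$ to equal a root of $F$.

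Suppose that along a sequence $\e\to0$ there are solutions that do not tend to zero. By Lemma 5, each has $|x(t_\e)|>r_1$ at some arbitrarily late time $t_\e$. By Theorem 2, for each fixed $r$ they are never $r$-refractory once $\e$ is small. Hence every limit of their values $x$ at quiet times has $\max_j x_j\ge0$. By (16) and compactness,
$$
\dot\Theta\ge\e(\delta|x|-o(1))
$$
at almost all quiet times. At the other times $\dot\Theta\ge-C\e$. On intervals of length $O(1/\e)$, therefore,
$$
\Theta(t'')-\Theta(t')\ge\delta\e\int_{t'}^{t''}|x|-o(1).
$$

Fix a small $r>0$. Since $\Theta$ is bounded, there are quiet times $t'<t_\e-1$ and $t''>t_\e+1$, at distance $O(1/\e)$, at which $|x|\le r$. At these times $|y|+|\Psi|\le Cr$. So $\e\int_{t'}^{t''}|x|\le Cr$.

Consequently $|y|\le Cr$ on $[t',t'']$, and (15) gives $\int_{t'}^{t''}|\dot x|^2\le Cr$. As $\ddot x$ is bounded, $|\dot x|\le Cr^{1/3}$ on this interval. Then (1) gives $|Y(x)|\le Cr^{1/3}$ there. But $x$ crosses the sphere $|x|=r_1$, on which $|Y|$ has a positive minimum. This is a contradiction for small $r$. $\square$

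\medskip
{\it Verification of (C)}:

For $s=s'$ the condition follows from (3), so let $s<s'$.

Suppose that $(N-1)(1-a)^2<\pi a$. On $(0,1]$ we have $g(s)/s\ge-(1-a)^2/4$ and $f(s)/s\ge\pi/4$, and $g\ge0$ beyond 1. So $H>0$ on $(0,\infty)$, and $H$ is bounded away from zero on $[x_-,\infty)$. Thus $H(s)\ge H(s')$ forces $s\ge s_0$ for a constant $s_0>0$. Since $af(s')-g(s)$ is bounded above for $s>0$, (C) holds for small $\rho$.

Now let $N=2$, $a=1/4$ and $\rho\le1$. The function $H$ is increasing on $(-\infty,1/4]$, so $s'>1/4$. There
$$
H(s')\ge\tfrac{11}{12}s'^3-\tfrac54s'^2+\tfrac12s'>0.047,
$$
the minimum of the cubic being at $s'=(5+\sqrt3)/11$. Since $H(2/15)<0.047$, we get $s>2/15$. Also $-g<1/10$ on the positive axis. Hence $H(s)\ge H(s')$ gives
$$
\tfrac14f(s')-g(s)\le\tfrac14f(s)-g(s')<\tfrac s4+\tfrac1{10}<s,
$$
which proves (C).

\medskip
{\it Beyond the canard curve}:

\medskip\noindent{\it Proof of Theorem 3.} The instability for $\kappa>\kappa_H$ was shown in section 2. Let $\alpha=\kappa_C-\kappa<0$ and consider a synchronous solution on any graph. Fix a small $r_2>0$ and then a small $r_*<F(r_2/2)/2$. It suffices to prove that whenever $y$ falls from $r_*$ to $r_*/2$, it later returns to $r_*$.

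At quiet times with $y\in[r_*/2,r_*]$ and $x\ge0$, inequality (3) gives $\dot y\ge\delta\e$. The times that are not quiet are too few to account for the fall. So at some quiet time during the fall $x$ is negative, and it is then of order $\sqrt{r_*}$.

The solution is refractory at that moment. By (14), $x$ changes by $o(1)$ during the next $2\Lambda^2$ units of time, and $\dot x=O(\e)$ in the second half of this period. Here $R-c\ge q|x|$ and $S/M=O(x^2)$. Comparison in (4) gives $|U|\le C|x|\le1/2$ on an interval of length $\tau$.

At a first contact $U=\pm1/2$, equation (4) gives $\pm\sigma\dot U\le-q|x|+O(x^2+\e)$. This is negative while $X\le-\Lambda/2$. So $|U|\le1/2$ and $\dot\xi\ge M/2$ until $X=-\Lambda/2$.

For $|X|\le\Lambda$ and $|U|\le3$, equations (6) read
$$
X'=1-V+\Ot(h),\qquad V'=(X+\Ot(h))V+h\alpha+\Ot(h^2).
$$
The passage from $X=-\Lambda$ to $X=-\Lambda/2$ damps the initial value of $V$ by a factor $e^{-\delta\Lambda^2}$. After that $V=\Ot(h)$ and $X'=1+\Ot(h)$ up to $X=1$, where
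$$
V=h\Big(\alpha\, e^{1/2}\int_{-\infty}^1e^{-v^2/2}dv+o(1)\Big)\le-\delta h .
$$
From then on $V'\le XV/2$ and $1/2\le X'\le4$ while $V\ge-2$. Thus $V$ reaches $-2$ with $1\le X\le C\sqrt\Lambda$. At that moment $y=\Ot(\e)$, and $U\le-1$ over the last time-lag.

At a first contact $U=-1$, equation (4) gives $\sigma\dot U\le-2qx+O(x^2+\e)$. This is negative while $X\ge1$ and $x\le r_2$. So $x$ rises monotonically to $r_2$, with $\dot\xi\ge M$. Meanwhile $y\ge-\Ot(\e)$, and so
$$
\dot x\le cf(x)-g(x)-y\le Cr_2^2 .
$$
Hence $x\ge r_2/2$ during the last time-lag of the rise. While $y\le r_*$, a first contact $x=r_2/2$ is impossible, since it would give $\dot x\ge F(r_2/2)-r_*-O(\e)>0$. By (3), then, $\dot y\ge\delta\e$ until $y$ reaches $r_*$. $\square$

\section{Summary and discussion}

For slow recovery and $a\tau<1$, we have determined when the rest state of a pair of units, or of an all-to-all network satisfying (C), attracts every solution. It does so below both curves in (2), and fails to do so above either. For $\kappa_C<\kappa<\kappa_H$ a stable rest state coexists with sustained activity of amplitude independent of $\e$. The domain of death shrinks in the singular limit, as \cite{BT} observed, but it has a nontrivial limit in the variables $(\kappa,\tau)$.

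For $a=1/4$ and $b=\gamma$ the curves are
$$
\kappa_H=1+\frac\tau4+\frac{\tau^2}{8+2\tau},\qquad\kappa_C=1.02\Big(1+\frac\tau4\Big).
$$
Death occurs for $1<\kappa<\kappa_*$ at every $\tau\in(0,4)$. For $\tau>4/9$ its boundary is the canard curve, so linear analysis overestimates the domain.

The formulas agree with the computations reported in \cite{BT} for $\e=0.02$. At $\tau=0$ the canard value is $c=0.2704$, and the rapid growth of the cycle is reported between $0.2702$ and $0.27048$. For $c=0.3$ the two curves are crossed at $\tau\approx3.2$ and $\tau\approx5.8$, and \cite{BT} reports bistability at $\tau=4$ and death at $\tau=6$. This is only a consistency check: we have no explicit bound on $\e$, and the last two time-lags lie outside the range of Theorem 1.

The related work falls into three groups. The first continues the study of \cite{BT} for this and similar synaptic couplings \cite{BT2,Wang,Fan,Zhen,Ran}. It describes Hopf and Bautin bifurcations by local analysis, and the large-amplitude dynamics numerically. Sufficient conditions for global stability are known for FitzHugh-Nagumo networks with delayed diffusive coupling \cite{WC}. The theorems above concern synaptic coupling beyond the instantaneous Hopf threshold, and give a threshold that is also necessary.

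The second group concerns death of oscillators with diffusive coupling, beginning with \cite{Reddy} and extended to general networks in \cite{Huddy}. There the death islands are computed from the characteristic equation. That calculation cannot detect $\kappa_C$.

The third group, closest in method, is the theory of canards. The rescaling at a canard point, its first integral, and the distinction between the Hopf and canard values are classical; see Krupa and Szmolyan \cite{KS}. Canards caused by small delays were studied by Campbell, Stone and Erneux \cite{CSE}. Krupa and Touboul \cite{KT} obtained canard explosions in delay equations with one slow variable, assuming connections in the fast system. Those results concern particular cycles, whereas (1) has $N$ slow variables and Theorem 1 concerns all initial data. The additional tools here are the maximum principle for $u$, the monotonicity of $\min_iy_i$, and the corrected function $E_h$. Bounding a time derivative from one side by a maximum principle is an idea familiar from Aronson and B\'enilan \cite{AB}. The function $\Phi$ is the usual energy of a symmetric neural network \cite{Hop}.

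Several questions remain open. We do not treat the borderline $\kappa=\kappa_*$, or global attraction for $a\tau\ge1$. The open chain of \cite{BT}, whose end units receive half the input, is not of the form (1). On long rings we expect circulating pulses to prevent attraction of all solutions, which is why Theorem 2 asks for one moment of common refractoriness.

\section{Appendix}

{\it Proof of Lemma 1}:

(a) By section 2, the equation $\dot p=-ap+aWp^\tau$ has a simple zero eigenvalue, whose eigenfunction is constant and synchronous. The rest of its spectrum lies in ${\rm Re}\,\lambda<-2\nu$ for some $\nu>0$. Both $\tilde p$ and $-ap+aWp^\tau$ vanish on that eigenfunction. The estimate follows from the variation of constants formula on the complementary, exponentially stable, subspace \cite[Ch.~7]{HL}.

(b) The operator $L=a(I-W)$ is positive definite on vectors of mean zero. Extend $y$ as a constant on $[t_0-\tau,t_0]$, and put $p=\tilde x+L^{-1}\tilde y$. Then
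$$
\dot{\tilde y}=-\e(\rho+L^{-1})\tilde y+\e p,\qquad\dot p=-ap+aWp^\tau+\varphi,
$$
with $|\varphi|\le C(r_0+\e)(\|p\|_t+\|\tilde y\|_t)$. Indeed, the nonlinear terms have derivatives $O(r_0)$, and their values at synchronous vectors are removed by the projection. The other terms of $\varphi$ contain $\dot{\tilde y}$, $\tilde y-\tilde y^\tau$ or $c-a$.

Let $N_p$ and $N_y$ be the suprema of $|p|$ and $|\tilde y|$ up to time $t$, with weight $e^{\gamma(s-t_0)/2}$. Put $N_0=\|\tilde x\|_{t_0}+|\tilde y(t_0)|$. The first equation gives $N_y\le C(N_0+N_p)$. Part (a) gives $N_p\le CN_0+C(r_0+\e)(N_p+N_y)$. For small $r_0$ both are at most $CN_0$. $\square$

\medskip
{\it Proof of Lemma 2}:

The definition of $u$ gives exactly
\begin{equation}
\dot X_i=h(1-U_i-h\rho mX_i), \tag{17}
\end{equation}
whose mean is the first equation of (6). We have
$$
2qx_i=mhX_i+O(x_i^3),\qquad R=a-2qx+(3+a)x^2+O(x^3),
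$$
as well as $g-Rf=qx^2+O(x^3)$ and $\kappa_C=A+\rho m/2$. So (4) becomes
\begin{equation}
\begin{aligned}
&\sigma_i\dot U_i+c\Big(U_i-\sum_jW_{ij}U_j^\tau\Big)\\
&\qquad=mh\big\{X_iU_i+h[\kappa(U_i-1)-AX_i^2U_i+\kappa_CX_i^2]\big\}+h^3\varphi_i .
\end{aligned}\tag{18}
\end{equation}
Here $\varphi_i$ is a smooth function of $(X_i,U_i)$ that vanishes at $(0,1)$, and its derivatives of any fixed order are $\Ot(1)$. Also $\sigma_i=1+\Ot(h^2)$.

Thus $P_i=U_i-1$ satisfies $\dot P=-aP+aWP^\tau+h\psi$. The function $\psi$ depends smoothly on the $X_i$, $P_i$ and $P_i^\tau$, vanishes at zero, and has derivatives $\Ot(1)$.

Suppose that the time derivatives of $X_i$ and $P_i$ of each order $j\le n$ are $\Ot(h^j\Gamma)$. Differentiate $n$ times and apply Lemma 1(a). After a waiting time $\Lambda^2$, the initial term is smaller than any power of $h$ times $\Gamma$. Hence $P^{(n+1)}$ and $\tilde P^{(n)}$ are $\Ot(h^{n+1}\Gamma)$. By (17), so is $X_i^{(n+1)}$. We use this for $n=0,1,2$; the solution is smooth enough after a few time-lags. In particular $\tilde U=\Ot(h\Gamma)$, while the time derivatives of $\tilde U$ and $Z$ are $\Ot(h^2\Gamma)$.

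Projecting (18) onto vectors of mean zero now gives
$$
\tilde U=mhU\,L^{-1}Z+\Ot(h^2\Gamma).
$$
By Taylor's formula, the mean of the left side of (18) is $mh(U'-hBU'')+\Ot(h^3\Gamma)$. The mean of $X_iU_i$ is $XU+\langle Z,\tilde U\rangle$. Therefore
$$
U'=XU+h\big[BU''+\kappa(U-1)-AX^2U+\kappa_CX^2+\kappa_C|Z|^2+\zeta U\big]+\Ot(h^2\Gamma),
$$
where $\zeta=m\langle Z,L^{-1}Z\rangle-A|Z|^2$. Differentiating the mean of (18) once, and using the same bounds, gives
$$
U''=(XU)'+\Ot(h\Gamma)=U(1-U)+X^2U+\Ot(h\Gamma).
$$
Substituting this and $U=V-h\kappa_CX$ yields the second equation of (6). $\square$

\end{document}
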